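# Dynamic Piercing Is as Easy as Static Piercing, and Weak ε-Nets Beyond Boxes

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathcal B$ be a set of $n$ axis-aligned boxes in $\mathbb R^d$, for constant $d$, and let $p$ be the least number of points that pierce it. We show that every static approximation algorithm for piercing can be made fully dynamic, as a black box. The approximation ratio grows by a constant factor, and the time per update is essentially the static time per box.

For rectangles, this gives an $O(\log\log p)$-approximation with polylogarithmic amortized expected update time. The best previous update time was $O(n^\delta)$, for any fixed $\delta>0$. We also obtain a dynamic $O(1)$-approximation for rectangles, with update time $p^\delta\operatorname{polylog} n$.

Next, we extend weak $\varepsilon$-nets of size $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$, together with static and dynamic $O(\log\log p)$-approximation, to polytopes with any fixed set of facet normals. Finally, we prove that convexity spaces whose halfspaces are defined by a bounded number of comparisons have weak $\varepsilon$-nets of size $\varepsilon^{-1}\operatorname{polylog}\varepsilon^{-1}$, provided their Helly number is bounded. This covers tropically convex sets in every dimension. The same statement for ordinary convex sets was recently disproved.

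## 1. Introduction

**Problem statement.** A *box* is a product of $d$ closed bounded intervals. A point set *pierces* a family if it meets each member, and the *piercing number* $p$ is the least size of such a set. In the *dynamic* problem, members are inserted and deleted, and a small piercing set must be kept explicitly.

The tool used to round fractional solutions is the *weak $\varepsilon$-net*. Given a finite multiset $P$ and a family of ranges, this is a set of points, not necessarily from $P$, that meets every range containing at least $\varepsilon|P|$ points of $P$.

**Related work.** Boxes have weak $\varepsilon$-nets of size $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ [AES10, Ezr10]. Agarwal, Har-Peled, Raychaudhury and Sintos [AHRS24], whose paper is our starting point, simplified this construction. They compute a piercing set of size $O(p\log\log p)$ in $O(n^{d/2}\log^{2d+3}n)$ expected time. In the plane they maintain such a set with $n^{1/2}\operatorname{polylog}n$ amortized expected update time. They also ask about objects other than boxes.

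Bhore and Chan [BC25] achieve the same ratio, up to a factor depending on $d$ and $\delta$, with static time $O(n^{1+\delta})$ and update time $O(n^\delta)$. So in the plane the static problem took polylogarithmic time per rectangle, while an update took polynomial time.

Convex sets have unbounded VC-dimension, yet they have weak $\varepsilon$-nets of size polynomial in $1/\varepsilon$ [ABFK92]. For many years the best lower bound was $\Omega(\varepsilon^{-1}\log^{d-1}\varepsilon^{-1})$ [BMN11]. It comes from stair-convexity, which is defined purely by comparing coordinates.

**Dependency on dimension.** Hidden constants and the exponents in $\operatorname{polylog}$ may depend on $d$, on $\delta$, and on the other parameters declared fixed. We read $\log\log x$ as $1$ for $x\le 4$. Algorithms run on the real RAM.

**Our results.**

*(A) From static to dynamic.* A static $\alpha$-approximation algorithm can be run on a stored family in time that depends essentially only on the size of its output, and the result is an $O(\alpha)$-approximation (Theorem 2.4). This yields a black-box dynamization (Theorem 3.1), with the following consequences (Corollary 3.3 and Theorem 4.4).

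| Objects | Ratio | Amortized expected update time |
|---|---|---|
| rectangles | $O(\log\log p)$ | $\operatorname{polylog} n$ |
| rectangles | $O(1)$ | $p^\delta\operatorname{polylog} n$ |
| boxes in $\mathbb R^d$ | $O(\log\log p)$ | $p^\delta\operatorname{polylog} n$ |
| polytopes with fixed normals | $O(\log\log p)$ | $p^\delta\operatorname{polylog} n$ |

The reduction is Las Vegas, and the updates may depend on earlier outputs. It combines two known ideas: the frames of [AHRS24], and boosting [FS97]. The new step is to boost until each box is missed by only an $O(1/\log n)$ fraction of the solutions found. A *constant* number of these solutions then does almost all the work.

*(B) Polytopes with fixed normals.* Piercing such polytopes reduces to piercing boxes in a higher dimension, with constant loss (Section 4).

*(C) Near-linear weak nets for semilinear convexity.* Suppose the halfspaces of a convexity space are described by boundedly many comparisons in boundedly many linear orders, and the Helly number is bounded. Then weak $\varepsilon$-nets of size $\varepsilon^{-1}\operatorname{polylog}\varepsilon^{-1}$ exist for every point set (Theorem 5.2). The convex sets themselves may be arbitrarily complicated.

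**Recent developments.** The piercing number of rectangles is now known to be linear in their packing number [Lin26], and there is a polynomial-time constant-factor approximation [G+26]. We use the latter only for the second row of the table.

Bhore, Browne and Zheng [BBZ26] showed that weak $\varepsilon$-nets for convex sets in $\mathbb R^3$ can require $\Omega(\varepsilon^{-3/2})$ points. For the planar bounds, see [He26]. By (C), no such polynomial lower bound is possible in the semilinear setting. A similar contrast is known for Zarankiewicz's problem [BCSTT21]. Our results do not improve the bounds for ordinary convex sets.

**Paper organization.** Section 2 gives the output-sensitive algorithm, and Section 3 makes it dynamic. Section 4 treats polytopes. Section 5, which can be read on its own, treats convexity spaces. Section 6 lists what remains open.

## 2. Piercing in output-sensitive time

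Identify the box $\prod_i[a_i,b_i]$ with the point $(a_1,b_1,\dots,a_d,b_d)\in\mathbb R^{2d}$. A *window* is a product of $2d$ intervals, each of which may be open, closed, half-open, degenerate or unbounded.

We access the input $\mathcal B$, a nonempty set of at most $n$ boxes with $n\ge2$, through two queries:

- $\mathsf{count}(W)$ returns the number of input boxes in the window $W$.
- $\mathsf{sample}(W)$ returns a uniformly random input box in $W$.

A dynamic range tree with subtree counts supports both queries, as well as insertions and deletions, in $\operatorname{polylog}n$ time [WL85].

### 2.1. Grouping boxes by the points they contain

Boxes can cut $m^{\Theta(d)}$ different subsets out of $m$ points. Once we discard some boxes that are cheap to pierce, only a near-linear number remain. The frames below are those of [AHRS24]. Here we also need them to give a partition that can be queried.

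**Lemma 2.1.** *Let $Y\subset\mathbb R^d$ be a set of $m\ge1$ points, let $w\ge1$ be an integer, and put $L=\lceil\log_2(2m+1)\rceil+1$. In $m(Lw)^{O(1)}$ time one can compute a list of windows such that every box lies in exactly one of them. The list consists of:*

1. *at most $mL^d/w$ **heavy** windows, each with a **center**, a point that lies in all its boxes;*
2. *at most $(2d+1)mL^d(3w)^{2d}$ **light** windows, each with a **trace**, a set of at most $w$ points that equals $\mathsf b\cap Y$ for all its boxes $\mathsf b$.*

*Proof.* The $i$th coordinates of $Y$ cut the $i$th axis into at most $2m+1$ singletons and open intervals. Build a balanced binary tree over these pieces, and view each node as the interval formed by its leaves. A real number lies in at most $L$ nodes.

The *home* of a closed interval is the lowest node containing it. An interval $[a,b]$ has an internal node as its home exactly when $a$ is in the left child and $b$ is in the right child. In that case it contains the common endpoint of the two children.

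The *frame* of a box is the product of the homes of its sides. The boxes with a given frame form a window, and each of them is contained in that frame. Each point of $Y$ lies in at most $L^d$ frames. We distinguish three kinds of frames.

*Frames with more than $w$ points of $Y$.* There are at most $mL^d/w$ of these. Each side of such a frame is an internal node or a singleton. So all boxes with this frame share a point. These frames give the heavy windows.

*Frames with between $1$ and $w$ points of $Y$.* There are at most $mL^d$ of these. Cut the window of such a frame, in each of its $2d$ coordinates, at the corresponding coordinates of those points. This gives at most $(2w+1)^{2d}$ windows, and $\mathsf b\cap Y$ is constant on each.

*Frames with no point of $Y$.* Consider a box with such a frame $v_1\times\dots\times v_d$. Let $i$ be the first index for which $v_1\times\dots\times v_i\times\mathbb R^{d-i}$ misses $Y$. Let $u$ be the highest ancestor of $v_i$, possibly $v_i$ itself, for which
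$$v_1\times\dots\times v_{i-1}\times u\times\mathbb R^{d-i}$$
misses $Y$. By the choice of $i$, the node $u$ is not the root. Replacing $u$ by its parent gives a product that meets $Y$. Hence at most $2dmL^d$ labels $(v_1,\dots,v_{i-1},u)$ occur.

A box has such a label exactly when its first $i-1$ homes are $v_1,\dots,v_{i-1}$ and its $i$th side lies in $u$. So each label defines a window, and its trace is empty.

All these windows are found by listing the products of nodes that contain each point of $Y$, and sorting the list. ∎

### 2.2. One trial

Let $\mathcal A$ be a static algorithm that pierces any subfamily of $\mathcal B$ with at most $\kappa$ points. Suppose it takes expected time $m\,\tau(m)$ on $m$ boxes, where $\tau\ge1$ is nondecreasing. The value $\kappa$ need not be known. We may assume $\kappa\le n$, since one point per box is always available.

Fix an integer $\ell=O(\log n)$ with $\ell\ge\max(9,\log_2n)$. A *trial* receives a guess $k\le 2n$ and sets
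$$R=\ell^2,\qquad \bar m=2(R+1)k,\qquad \bar L=\lceil\log_2(2\bar m+1)\rceil+1,\qquad w=2(R+1)^2\bar L^d,$$
$$s=\big\lceil \ell\,\big(dk\ln(4n+1)+\ln(2R)\big)\big\rceil .$$

It starts with $Z_0=\emptyset$ and does the following for $j=1,\dots,R+1$.

1. Apply Lemma 2.1 to $Y_j=\{0\}\cup Z_{j-1}\cup N_1\cup\dots\cup N_{j-1}$.
2. Let $Z_j$ be $Z_{j-1}$ together with the centers of the heavy windows.
3. Call a light window *live* if its trace misses $Z_{j-1}$. Let $\mathcal L_j$ be the set of input boxes in live windows. Give $\mathsf b\in\mathcal L_j$ the weight $2^{|\{i<j\,:\,\mathsf b\cap N_i=\emptyset\}|}$.
4. If $j\le R$, draw $s$ independent boxes from $\mathcal L_j$, with probability proportional to weight. Let $N_j$ be the output of $\mathcal A$ on them, or $\emptyset$ if $\mathcal L_j$ is empty. If $|N_j|>k$, the trial *aborts*.

A trial that does not abort *succeeds* if each box of $\mathcal L_{R+1}$ misses at most $3\ell$ of the sets $N_1,\dots,N_R$.

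By induction, $|Y_j|\le 1+k+Rk\le\bar m$. So each round adds at most $\bar m\bar L^d/w=k/(R+1)$ centers, and
$$|Z_j|\le \frac{jk}{R+1}\le k. \tag{2.1}$$

Every input box outside $\mathcal L_j$ contains a point of $Z_j$, and no box of $\mathcal L_{j+1}$ does. Therefore
$$\mathcal L_{j+1}\subseteq\mathcal L_j. \tag{2.2}$$

Since $k\le 2^{\ell+1}$, we have $\bar L=O(\ell)$. Each round thus has at most $k\ell^{c_d}$ windows, for an integer $c_d=O(d^2)$.

The set $\mathcal L_j$ is never listed. The weight is constant on a live window, can be read off its trace, and has $O(R)$ bits. So one $\mathsf{count}$ query per window and one $\mathsf{sample}$ query per draw implement step 4. Success is tested in the same way, window by window. Counting each query as one step, a trial takes expected time
$$k\,\tau\big(O(k\log^2n)\big)\operatorname{polylog}n. \tag{2.3}$$

**Lemma 2.2.** *With probability at least $1/2$, a trial aborts or succeeds.*

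*Proof.* Call a round $j\le R$ *bad* if $|N_j|\le k$ and the boxes missed by $N_j$ carry more than a $1/\ell$ fraction of the weight of $\mathcal L_j$. Condition on the earlier rounds. We may assume $\mathcal L_j\ne\emptyset$, so that $N_j\neq\emptyset$.

A coordinate has at most $4n+1$ positions relative to the endpoints of the input boxes. So at most $(4n+1)^{dk}$ subfamilies can arise as the boxes missed by a nonempty set of at most $k$ points. In a bad round, the sample avoids one of these subfamilies whose relative weight exceeds $1/\ell$. This has probability at most
$$(4n+1)^{dk}e^{-s/\ell}\le \frac1{2R}.$$

So with probability at least $1/2$ no round is bad. Suppose this happens and the trial does not abort. By (2.2), the total weight grows by a factor of at most $1+1/\ell$ per round. The final total weight is at most
$$n(1+1/\ell)^{\ell^2}\le 2^\ell e^\ell\le2^{3\ell}.$$
The same bound holds for each single box of $\mathcal L_{R+1}$, so the trial succeeds. ∎

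### 2.3. A constant number of rounds suffices

The union of all the $N_j$ is too large by a factor of $\ell^2$. We now discard almost all of them.

**Lemma 2.3.** *After a successful trial, a piercing set of $\mathcal B$ with at most $(2c_d+2)k$ points can be found in $k\operatorname{polylog}n$ time. It is a subset of $Z_{R+1}\cup N_1\cup\dots\cup N_R$.*

*Proof.* Let $\mathcal W$ be the set of live windows of round $R+1$ that contain an input box. Then $|\mathcal W|\le k\ell^{c_d}$. The trace of each window in $\mathcal W$ misses at most a fraction $3/\ell\le\ell^{-1/2}$ of the sets $N_j$.

By averaging, for every $\mathcal W'\subseteq\mathcal W$ some $N_j$ meets the traces of all but $\ell^{-1/2}|\mathcal W'|$ windows of $\mathcal W'$. Choose such a set greedily $2c_d$ times, each time keeping only the windows whose traces are still missed. At most $k$ windows remain.

For each remaining window, take one point of its trace that belongs to some $N_j$. Such a point exists because $R>3\ell$, and it pierces every box of the window.

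Output these points, the $2c_d$ chosen sets, and $Z_{R+1}$. The last set pierces all input boxes outside $\mathcal L_{R+1}$. The size bound follows from (2.1). ∎

### 2.4. Putting it together

Start with $k=1$. Double $k$ after a trial that aborts, stop after a trial that succeeds, and otherwise repeat. No trial with $k\ge\kappa$ aborts, so $k<2\kappa$ throughout. By Lemma 2.2, each value of $k$ is used for at most two trials in expectation. We obtain the following.

**Theorem 2.4.** *There is a Las Vegas algorithm that, given $\mathcal A$ and the two queries, returns a number $k<2\kappa$ and a piercing set $N$ of $\mathcal B$ of size $O(d^2k)$. It works in stages $k'=1,2,4,\dots,k$. Conditioned on being reached, stage $k'$ takes expected time (2.3) with $k'$ in place of $k$. Moreover:*

1. *It returns $k\operatorname{polylog}n$ windows that partition $\mathcal B$. Each is labeled by a point of $N$ that lies in all its boxes.*
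2. *If $\ell^2\ge2\kappa$, then every point of $N$ was produced by $\mathcal A$.*

For (1), take the windows of round $R+1$ of the last trial that contain an input box. For (2), note that $k/(R+1)<1$, so no heavy window ever appears and $Z_{R+1}=\emptyset$.

## 3. Dynamic algorithm for piercing

Call a function $\alpha\ge1$ *admissible* if it is nondecreasing, $\alpha(2p)=O(\alpha(p))$, and $\alpha(p)\le\operatorname{polylog}(2p)$. We also assume that $\alpha$ is known and easy to evaluate. An *$\alpha$-approximation* is a piercing set of at most $p\,\alpha(p)$ points.

The family is initially empty. In time bounds, $n$ and $\bar p$ are the largest size and the largest piercing number that occur. In approximation ratios, $p$ is the current piercing number.

**Theorem 3.1.** *Let $\alpha$ be admissible. Suppose that an $\alpha$-approximation for $m$ boxes in $\mathbb R^d$ can be computed in expected time $m\,\tau(m)$, with $\tau$ nondecreasing. Then an $O(\alpha)$-approximation can be maintained under insertions and deletions in amortized expected time*
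$$\tau(\bar p\operatorname{polylog}n)\operatorname{polylog}n .$$

*Proof.* Keep the boxes in a dynamic range tree. To *rebuild*, apply Theorem 2.4 with $\kappa=\min(n,p\,\alpha(p))$. If the family is empty, return $\emptyset$ instead and rebuild at the next update.

Let $q$ be the least positive integer with $2q\,\alpha(q)\ge k$. Since $k<2p\,\alpha(p)$, we have $q\le p$. The next rebuild takes place at the $\lceil q/2\rceil$th following update. Until then, we add one point of each inserted box to the piercing set, and leave the piercing set unchanged on deletions.

An update changes the piercing number by at most one. So between rebuilds the current piercing number $p'$ is at least $p/2$. The maintained set has size
$$O(k)+q=O(p\,\alpha(p))=O(p'\alpha(p')).$$

Now consider the time. If a rebuild reaches stage $k'$, then $q\ge k'/\operatorname{polylog}n$. Charge the expected cost of that stage to the next $\lceil q/2\rceil$ updates. Each update is charged by $O(\log n)$ stages, and by (2.3) each charge is within the claimed bound. The last rebuild may not be followed by enough updates. We charge it to the earlier insertions, of which there are at least $p\ge q$.

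Each rebuild uses fresh random bits, so the argument also applies to adaptively chosen updates. ∎

Any polynomial-time algorithm can first be made almost linear. The decomposition in the next proof is due to Bhore and Chan [BC25].

**Lemma 3.2.** *Let $\alpha$ be admissible, and suppose that an $\alpha$-approximation can be computed in expected polynomial time. Then for every fixed $\delta>0$, an $O(\alpha)$-approximation for $m$ boxes can be computed in expected time $O(m^{1+\delta})$.*

*Proof.* Let $b=\max(2,\lceil m^{\eta}\rceil)$ for a small constant $\eta>0$. On each axis, build a balanced $b$-ary tree over the distinct endpoint values. Its height is $O(1/\eta)$.

Assign each side of a box to the lowest common ancestor of its two endpoints. If this node is internal, the side contains the largest value stored under one of its $b$ children. If it is a leaf, the side is that single value. So the boxes assigned to the same $d$-tuple of nodes form a *group* with piercing number at most $b^d$.

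Build a range tree on each group and apply Theorem 2.4. This takes total expected time $m(b\log m)^{O(1)}$, where the exponent does not depend on $\eta$. For small $\eta$ this is $O(m^{1+\delta})$.

Groups whose nodes have the same vector of depths lie in disjoint regions. Their piercing numbers therefore sum to at most $p$. There are $O(\eta^{-d})$ depth vectors, so the union of all solutions has $O(p\,\alpha(p))$ points. ∎

**Corollary 3.3.** *The following can be maintained under insertions and deletions, for every fixed $\delta>0$.*

1. *For rectangles, an $O(\log\log p)$-approximation in $\operatorname{polylog}n$ amortized expected time.*
2. *For rectangles, an $O(1)$-approximation in $\bar p^{\,\delta}\operatorname{polylog}n$ amortized expected time.*
3. *For boxes in $\mathbb R^d$, an $O(\log\log p)$-approximation in $\bar p^{\,\delta}\operatorname{polylog}n$ amortized expected time.*

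*Proof.* For (1), apply Theorem 3.1 to the planar algorithm of [AHRS24], which has $\tau(m)=O(\log^7m)$. For (2), apply Lemma 3.2 to the polynomial-time $O(1)$-approximation of [G+26], and then Theorem 3.1. For (3), do the same with the $d$-dimensional algorithm of [AHRS24]. ∎

## 4. Polytopes with fixed facet normals

Fix a finite set $U$ of linear functionals on $\mathbb R^d$. A *$U$-polytope* is a nonempty bounded set of the form
$$K=\{x: u(x)\le a_u(K)\text{ for all }u\in U\}.$$
It may have dimension less than $d$.

Such a polytope is a section of a higher-dimensional box by a fixed subspace. Results for boxes do not apply directly, because their piercing points need not lie in that subspace. The next two lemmas deal with this.

### 4.1. Reducing to boxes

**Lemma 4.1.** *There is a finite set $U'\supseteq U$ of linear functionals such that two $U$-polytopes $K,K'$ are disjoint if and only if $v(K)\cap v(K')=\emptyset$ for some $v\in U'$.*

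*Proof.* The cone $\{\mu\in\mathbb R^U_{\ge0}:\sum_u\mu_uu=0\}$ has a finite generating set $M$. Let $U'$ consist of $U$ and all sums $\sum_{u\in A}\mu_uu$ with $\mu\in M$ and $A\subseteq U$.

Suppose $K\cap K'=\emptyset$. By Farkas' lemma, some $\mu\in M$ satisfies
$$\sum_u\mu_u\min\big(a_u(K),a_u(K')\big)<0.$$
Let $A=\{u:a_u(K)\le a_u(K')\}$ and $v=\sum_{u\in A}\mu_uu=-\sum_{u\notin A}\mu_uu$. For $x\in K$ and $x'\in K'$,
$$v(x)\le\sum_{u\in A}\mu_ua_u(K)<-\sum_{u\notin A}\mu_ua_u(K')\le v(x').$$
The converse is immediate. ∎

Put $\lambda(x)=(v(x))_{v\in U'}$, and define the *lift* of $K$ to be the box $\widehat K=\prod_{v\in U'}v(K)$. Since $U\subseteq U'$, we have $x\in K$ if and only if $\lambda(x)\in\widehat K$. By Lemma 4.1, two polytopes meet if and only if their lifts do.

**Lemma 4.2.** *There is a constant $\gamma=\gamma(U)$ such that every finite family of pairwise intersecting $U$-polytopes is pierced by $\gamma$ points.*

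*Proof.* Apply the Erdős–Szekeres theorem on monotone subsequences once for each $u\in U$. This gives a constant $r$ such that any $r$ members contain a sequence $K_0,\dots,K_d$ along which every $a_u$ is monotone. The minimum of each $a_u$ is attained at an end of the sequence, so
$$K_0\cap\dots\cap K_d=K_0\cap K_d\ne\emptyset.$$
Thus among any $r$ members, some $d+1$ have a common point. By the $(p,q)$-theorem of Alon and Kleitman [AK92], a finite family of convex sets in $\mathbb R^d$ with this property has piercing number bounded in terms of $r$ and $d$. ∎

Polytopes whose lifts share a point intersect pairwise. So a piercing set of size $k$ for the lifts yields one of size at most $\gamma k$ for the polytopes.

**Theorem 4.3.** *Every finite multiset $P\subset\mathbb R^d$ has a weak $\varepsilon$-net of size $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ with respect to $U$-polytopes.*

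*Proof.* A $U$-polytope with at least $\varepsilon|P|$ points of $P$ contains the smallest $U$-polytope enclosing those points. So it suffices to pierce finitely many polytopes. Their lifts contain at least $\varepsilon|P|$ points of $\lambda(P)$ each. By [Ezr10, AHRS24], the lifts are pierced by $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ points. Now apply Lemma 4.2. ∎

### 4.2. The algorithms

**Theorem 4.4.** *For every fixed $\delta>0$, an $O(\log\log p)$-approximate piercing set of $n$ $U$-polytopes can be computed in $(n+p^{1+\delta})\operatorname{polylog}n$ expected time. It can be maintained under insertions and deletions in $\bar p^{\,\delta}\operatorname{polylog}n$ amortized expected time.*

*Proof.* Store the lifts in a range tree. Their piercing number is at most $p$. Apply Theorem 2.4 to them, with the static algorithm obtained from [AHRS24] and Lemma 3.2. We get $k=O(p\log\log p)$, a set $N$ of $O(k)$ points, and $k\operatorname{polylog}n$ labeled windows.

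For $z\in N$, let $\mathcal F_z$ consist of the polytopes whose lifts lie in the $r_z$ windows labeled $z$. These polytopes intersect pairwise. A query restricted to $\mathcal F_z$ takes $r_z\operatorname{polylog}n$ time, by intersecting it with each of these windows.

By Lemma 4.2, any $m$ members of $\mathcal F_z$ can be pierced by $\gamma$ points. Exhaustive search over the vertices of the arrangement of their bounding hyperplanes finds such points in $m^{O(1)}$ time. Let $\mathcal A'$ be the algorithm that does this and outputs the images of the points under $\lambda$.

Apply Theorem 2.4 to the lifts of each nonempty $\mathcal F_z$, using $\mathcal A'$ and choosing $\ell^2\ge2\gamma$. In $r_z\operatorname{polylog}n$ expected time it returns $O(1)$ points. By part (2) of the theorem, they all have the form $\lambda(x)$, and the corresponding points $x$ pierce $\mathcal F_z$.

Summing over $z$ gives $O(k)$ points in $k\operatorname{polylog}n$ additional time. This proves the static bound. For the dynamic bound, use this procedure as the rebuild in the proof of Theorem 3.1. ∎

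## 5. Weak ε-nets for semilinear convexity

So far each range had constant complexity. We now allow arbitrary intersections of simple sets.

Let $X$ be a set and fix functions $f_1,\dots,f_c:X\to\mathbb R$. A set $H\subseteq X$ is *$t$-simple* if membership in $H$ is determined by the signs of at most $t$ expressions $f_i(x)-a$, where $a\in\mathbb R$.

A *$(c,t,h)$-convexity* is a family $\mathcal H$ of $t$-simple sets, called *halfspaces*, with the following Helly property: if every $h$ or fewer members of a subfamily have a common point, then so does the whole subfamily. Its *convex sets* are the intersections of halfspaces. We treat $c,t,h$ as constants.

Fix a finite multiset $P\subseteq X$ and $\varepsilon\in(0,1]$, and put $m=2th+1$. Choose an integer $L=O(\log(2/\varepsilon))$ such that
$$\frac{c}{2^L}\le\frac{\varepsilon}{(2L^c)^m}. \tag{5.1}$$
By repeating every point $2^L$ times, we may assume that $2^L$ divides $n=|P|$. We treat the copies as distinct.

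### 5.1. Ladders

For each $i$, order $P$ by $f_i$, breaking ties arbitrarily. Halve this order repeatedly, $L$ times, to obtain *dyadic intervals* of depths $1,\dots,L$.

A *cell* is a tuple $Q=(Q^1,\dots,Q^c)$ with one dyadic interval from each order. Its points are those of $Q^1\cap\dots\cap Q^c$. The *opposite* cell $\overline Q$ is obtained by replacing each $Q^i$ with its sibling.

A *ladder* is a sequence of cells $Q_1,\dots,Q_m$ such that $Q_{j+1}^i\subsetneq Q_j^i$ for all $i$ and $j$, and $Q_m$ has at least $\varepsilon n/(2L^c)^m$ points. For $j<j'$ we have $\overline Q{}^i_{j'}\subseteq Q^i_j$. So in each order, the intervals $\overline Q{}^i_1,\dots,\overline Q{}^i_m$ are pairwise disjoint.

**Lemma 5.1.** *There are at most $2^mL^{2cm}/\varepsilon$ ladders. For every $S\subseteq P$ with $|S|\ge\varepsilon n$, there is a ladder such that each of $\overline Q_1,\dots,\overline Q_m$ contains a point of $S$.*

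*Proof.* There are at most $L^{cm}$ choices for the depths of all the intervals. Given these depths, $Q_m$ determines the ladder. Distinct cells with the same depths have no common point, so there are at most $(2L^c)^m/\varepsilon$ choices for $Q_m$.

For the second claim, we construct sets $S=S_0\supseteq S_1\supseteq\dots\supseteq S_m$ with $S_j\subseteq Q_j$ and $|S_j|\ge\varepsilon n/(2L^c)^j$.

Given $S_{j-1}$, pick any $x_j\in S_{j-1}$. Discard the points that share an interval of depth $L$ with $x_j$ in some order. There are at most $cn/2^L$ of them, which by (5.1) is at most $|S_{j-1}|/2$.

For each remaining point $y$ and each order, record the first depth at which the dyadic intervals of $y$ and $x_j$ differ. Let $S_j$ consist of the points with the most common record. Then $|S_j|\ge|S_{j-1}|/(2L^c)$. All points of $S_j$ lie in one cell $Q_j$ with the recorded depths, and $x_j\in\overline Q_j$.

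For $j\ge2$, both $x_j$ and $S_j$ lie in $Q_{j-1}$. So in each order they separate strictly below the depth of $Q^i_{j-1}$, and $Q_j^i\subsetneq Q_{j-1}^i$. Hence $Q_1,\dots,Q_m$ is the required ladder. ∎

### 5.2. One point per ladder

The next proof applies Helly's property to halfspaces that behave alike on $P$. This idea comes from Moran and Yehudayoff [MY20], whose general bound is polynomial in $1/\varepsilon$.

**Theorem 5.2.** *In a $(c,t,h)$-convexity, every finite multiset has a weak $\varepsilon$-net, with respect to all convex sets, of size*
$$O\Big(\frac1\varepsilon\log^{2c(2th+1)}\frac2\varepsilon\Big).$$

*Proof.* For a ladder $\Lambda=(Q_1,\dots,Q_m)$, let $\mathcal H_\Lambda$ be the family of halfspaces that contain a point of each $\overline Q_j$. We claim that any $h$ or fewer of them have a common point.

The sign of $f_i-a$ splits the $i$th order into at most three consecutive runs, so it changes in at most two gaps between consecutive points. Our halfspaces thus determine at most $2th$ gaps in total. In each order the intervals $\overline Q{}^i_j$ are disjoint, so a gap splits at most one of them.

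Since $m>2th$, some cell $\overline Q_j$ has none of its $c$ intervals split. All the relevant signs are constant on the points of this cell. Each of our halfspaces contains one of these points, and therefore contains all of them. This proves the claim.

By the Helly property, the members of $\mathcal H_\Lambda$ have a common point $q_\Lambda$. Let $N$ be the set of these points over all ladders.

Let $K$ be a convex set with at least $\varepsilon n$ points of $P$, and let $\Lambda$ be the ladder that Lemma 5.1 gives for $S=K\cap P$. Every halfspace containing $K$ belongs to $\mathcal H_\Lambda$, so $q_\Lambda\in K$. Thus $N$ is a weak $\varepsilon$-net, and Lemma 5.1 bounds its size. ∎

### 5.3. Tropical convexity

Identify $\mathbb R^d$ with $\mathbb R^{d+1}/\mathbb R\mathbf 1$. A set is *tropically convex* if, together with $x$ and $y$, it contains the coordinatewise maximum of $x+a\mathbf 1$ and $y+b\mathbf 1$ for all $a,b\in\mathbb R$. We use three known facts.

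- The tropical hull of a finite set is compact [DS04].
- This hull is an intersection of closed tropical halfspaces [Jos05]. These are the tropically convex sets
$$\Big\{x:\max_{i\in I}(x_i-a_i)\ge\max_{j\notin I}(x_j-a_j)\Big\},\qquad \emptyset\ne I\subsetneq\{0,\dots,d\}.$$
- A finite family of tropically convex sets has a common point if every $d+1$ or fewer of its members do [GM10].

**Corollary 5.3.** *For fixed $d$, every finite point set $P\subset\mathbb R^d$ has a weak $\varepsilon$-net of size $\varepsilon^{-1}\operatorname{polylog}(2/\varepsilon)$ with respect to tropically convex sets.*

*Proof.* Let $X$ be the tropical hull of $P$, and let $\mathcal H$ consist of the intersections of $X$ with closed tropical halfspaces. Take the $c=\binom{d+1}2$ functions $x_i-x_j$. Membership in a halfspace is determined by the signs of the expressions $(x_i-x_j)-(a_i-a_j)$, so we may take $t=c$.

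The third fact and compactness give the Helly property with $h=d+1$. A tropically convex set $K$ contains the tropical hull of $K\cap P$, which is an intersection of members of $\mathcal H$. Now apply Theorem 5.2. ∎

## 6. Conclusions

Up to a constant in the ratio and polylogarithmic factors in the time, dynamic piercing of boxes is no harder than static piercing. We did not obtain a constant ratio and polylogarithmic update time simultaneously for rectangles. Nor did we obtain polylogarithmic update time with ratio $O(\log\log p)$ for $d\ge3$. By Theorem 3.1, both questions now reduce to their static versions.

The exponent of the logarithm in Theorem 5.2 is probably far from optimal. It would be interesting to know whether $d-1$ is the right exponent for tropical convexity. Whether ordinary convex sets in the plane have weak $\varepsilon$-nets of near-linear size remains open.
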